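\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Fix}{\mathrm{Fix}}

\begin{document}
\title[Growth of the number of nodal domains]{An elementary proof of the growth of the number of nodal domains under quantum unique ergodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jang and Jung showed that, on a surface with a reflection, the number of nodal domains tends to infinity along any sequence of even or odd eigenfunctions satisfying Quantum Unique Ergodicity. This applies to the Hecke--Maass eigenforms of a compact arithmetic triangle group. We give a short proof of both results, in which sign changes are detected by a calculus inequality between a nonnegative function and its first two derivatives.
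\end{abstract}

\maketitle

\section{Introduction}
\subsection{Nodal domains on a surface with a reflection}
Throughout, $(M,g)$ is a smooth closed connected oriented Riemannian surface of area $A$ and genus $\mathfrak g$. We consider real valued eigenfunctions $u_n$ with
\[
-\Delta_g u_n=\lambda_n^2u_n,\qquad \|u_n\|_{L^2(M)}=1,\qquad \lambda_n\to+\infty .
\]
Write $Z_u$ for the zero set of $u$, and $\mathcal N(u)$ for the number of its nodal domains, that is, of components of $M\setminus Z_u$.

On the round sphere $\mathcal N(u_n)$ can stay bounded \cite{Lew}, so its growth requires some hypothesis. Our aim is a simpler proof of the following theorem.

\begin{theorem}[Jang--Jung \cite{JJ}]\label{arith}
For a compact arithmetic triangle group, the number of nodal domains of a Hecke--Maass eigenform tends to $+\infty$ with the eigenvalue.
\end{theorem}

\begin{remark}
Under the Lindel\"of Hypothesis, Ghosh, Reznikov, and Sarnak \cite{GRS1,GRS2} obtain growth like a power of the eigenvalue. For even cusp forms on the modular surface, Zenz \cite{Zenz} has recently obtained a power unconditionally.
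\end{remark}

Behind Theorem \ref{arith} lies a general statement about Quantum Unique Ergodicity (QUE). We need to test QUE only on differential operators. Accordingly, we say that $\{u_n\}$ \emph{satisfies QUE} if
\begin{equation}\label{que}
\lim_{n\to\infty}\lambda_n^{-m}\langle Pu_n,u_n\rangle_{L^2(M)}=\int_{S^*M}p\,d\mu
\end{equation}
for every $m\geq0$ and every differential operator $P$ of order at most $m$. Here $p$ is the principal symbol of degree $m$ of $P$, and $\mu$ is the Liouville probability measure on the unit cotangent bundle.

\begin{remark}\label{defs}
Both customary definitions of QUE imply \eqref{que}. If QUE is defined by pseudo-differential operators of order zero, apply it to $P(1-\Delta_g)^{-m/2}$, which sends $u_n$ to $(1+\lambda_n^2)^{-m/2}Pu_n$. If it is defined by semiclassical symbols of finite order, as in \cite{JJ}, apply it to $p$, noting that $\lambda_n^{-m}Pu_n=p(x,\lambda_n^{-1}D)u_n+O_{L^2}(\lambda_n^{-1})$.
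\end{remark}

\begin{theorem}\label{main}
Let $\tau$ be an orientation-reversing isometric involution of $M$ whose fixed point set $\Fix(\tau)$ is not empty. Suppose that each $u_n$ is even or odd, i.e., $u_n\circ\tau=\pm u_n$, and that $\{u_n\}$ satisfies QUE. Then
\[
\lim_{n\to\infty}\mathcal N(u_n)=+\infty .
\]
\end{theorem}

This is the general theorem of \cite{JJ}, where $\Fix(\tau)$ is also assumed to separate $M$. We keep the plan of that paper: a Rellich type identity leads to a sign change on every fixed segment of $\Fix(\tau)$, and Euler's inequality turns sign changes into nodal domains. The second idea is due to \cite{GRS1} and was developed in \cite{JZ,GRS2}; the last of these allows a non-separating $\Fix(\tau)$ for even eigenfunctions. Our main simplification is in the way a sign change is detected.

\begin{remark}
Jang and Jung compute asymptotics involving the derivatives of all orders of $u_n$ along $\Fix(\tau)$, controlling the errors by sup-norm and restriction estimates. After normalizing and passing to a subsequence, they identify a limiting spectral measure from its moments, and conclude by Bochner's theorem and the sign of a Bessel function. Jung and Young \cite{JY} and Zenz \cite{Zenz} work instead with the correlation between the restriction and its translate by $\alpha/\lambda_n$, which they evaluate on the modular surface from Fourier expansions.

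The proof below involves only three moments and no Fourier analysis. It needs no sup-norm or restriction estimate, and no information on the local structure of nodal sets. Apart from the hypothesis \eqref{que}, Theorem \ref{main} rests on integration by parts and Euler's inequality.
\end{remark}

\subsection{Sketch of the proof: three moments suffice}
Let $f\geq 0$ be a bump function on a segment of $\Fix(\tau)$. On this segment put $w=fu_n$ if $u_n$ is even, and $w=\lambda_n^{-1}f\partial_\nu u_n$ if $u_n$ is odd, where $\partial_\nu$ is the normal derivative. Let $m_k=\lambda_n^{-2k}\int|w^{(k)}|^2$. If $w$ does not change sign, then completing a square gives (Lemma \ref{ineq})
\[
m_0-10m_1+9m_2\geq0 .
\]
On the other hand, QUE determines the limit of $m_k-m_{k+1}$ in the even case, and of $m_k$ in the odd case (Theorem \ref{energy}). For $k=0,1,2$, these limits are a common positive constant times $1,\frac14,\frac18$. Since
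\[
m_0-10m_1+9m_2=(m_0-m_1)-9(m_1-m_2),
\]
and since both $1-\frac94$ and $1-\frac{10}4+\frac98$ are negative, $w$ must change sign when $n$ is large.

\section{An \texorpdfstring{$L^2$}{L2} estimate for the derivatives of a function of one sign}

\begin{lemma}\label{ineq}
Let $w\in C_0^\infty(\mathbb R)$ be everywhere nonnegative or everywhere nonpositive. Let $\lambda>0$ and $m_k=\lambda^{-2k}\int|w^{(k)}|^2dx$. Then
\[
m_0-10m_1+9m_2\geq0 .
\]
\end{lemma}

\begin{proof}
Replacing $w(x)$ by $\pm w(x/\lambda)$, we may assume that $w\geq0$ and $\lambda=1$. For $\epsilon>0$ let
\[
q=3w''-\frac{2(w')^2}{w+\epsilon},\qquad\text{so that}\qquad
q^2=9(w'')^2-4\left(\frac{(w')^3}{w+\epsilon}\right)'.
\]
Thus $\int q^2=9m_2$. Since $\int ww''=-m_1$, we have
\[
0\leq\int(w+q)^2dx=m_0-6m_1-4\int\frac{w}{w+\epsilon}(w')^2dx+9m_2 .
\]
Every zero of $w$ is a minimum, hence a zero of $w'$. The last integral therefore increases to $m_1$ as $\epsilon\to0$.
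\end{proof}

\begin{remark}
Optimizing in $\lambda$ gives $\|w'\|_2^2\leq\frac35\|w\|_2\|w''\|_2$, whereas the best constant for functions of arbitrary sign is $1$. One arch of $\cos^3x$ is extremal. Integrating the derivative of an expression such as $(w')^3/w$ is a familiar device in the study of thin film equations (cf.\ \cite{Ber}), and we claim no priority for the inequality itself.
\end{remark}

\section{A Rellich type identity under QUE}\label{rellich}
At a fixed point of $\tau$ the differential $d\tau$ is a reflection, so $\tau$ fixes a geodesic through that point. Fermi coordinates along this geodesic give a chart $U=(-r,r)^2$ in which
\begin{equation}\label{chart}
g=J(x,y)^2dx^2+dy^2,\qquad J(x,0)=1,\qquad \tau(x,y)=(x,-y).
\end{equation}
We fix one such chart. From now on we write $u,\lambda$ for $u_n,\lambda_n$.

The unit covectors over $U$ are $J\cos\theta\,dx+\sin\theta\,dy$, and $d\mu=(2\pi A)^{-1}J\,dx\,dy\,d\theta$. Let $L$ be a differential operator on $U$ of order at most $m$, with principal symbol $\ell$, whose coefficients are real and vanish for $x$ outside a compact subset of $(-r,r)$. For $\chi\in C_0^\infty(-r,r)$, taking $P=L^*\chi(y)J^{-1}L$ in \eqref{que} gives
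\begin{multline}\label{local}
\lim_{n\to\infty}\lambda^{-2m}\iint\chi(y)(Lu)^2\,dx\,dy\\
=\frac1{2\pi A}\iint\chi(y)\int_0^{2\pi}|\ell(x,y,J\cos\theta,\sin\theta)|^2\,d\theta\,dx\,dy .
\end{multline}
This is the only form in which QUE will be used.

\begin{theorem}\label{energy}
Suppose that $\{u_n\}$ satisfies QUE. Fix a real valued $f\in C_0^\infty(-r,r)$ and an integer $k\geq0$. Let $v=\partial_x^k\big(f(x)u(x,y)\big)$ and
\[
E_k(y)=\lambda^{-2k-2}\int\left(\lambda^2v^2+v_y^2-J^{-2}v_x^2\right)dx .
\]
Then
\[
\lim_{n\to\infty}E_k(0)=\frac{c_k}{A}\int f^2dx,\qquad\text{where}\quad
c_k=\frac1\pi\int_0^{2\pi}\cos^{2k}\theta\,\sin^2\theta\,d\theta .
\]
The first three constants are $c_0=1$, $c_1=\frac14$, and $c_2=\frac18$.
\end{theorem}

\begin{proof}
We compare $E_k(0)$ with an average of $E_k$ over $0<y<\delta$, where $0<\delta<r/4$. The constants $C$ and the implied constants below are independent of $n$ and $\delta$.

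Write $v=Lu$ with $L=\partial_x^k\circ f$. Let $a=J^{-2}$ and $\Delta_0=\partial_x\circ a\,\partial_x+\partial_y^2$. Since $\Delta_0$ and $\Delta_g$ have the same principal symbol, the operator $R=\Delta_0L-L\Delta_g$ has order at most $k+1$. It does not depend on $n$, and $Ru=\Delta_0v+\lambda^2v$. Differentiating $E_k$ and integrating the term $-2av_xv_{xy}$ by parts in $x$, we obtain the identity
\[
E_k'(y)=\lambda^{-2k-2}\int\left(2v_y\,Ru-a_yv_x^2\right)dx .
\]
Hence, for $0\leq y\leq r/4$,
\[
|E_k'(y)|\leq C\lambda^{-2k-2}\int\left((\partial_yLu)^2+(Ru)^2+(\partial_xLu)^2\right)dx .
\]
All three operators on the right have order at most $k+1$. Apply \eqref{local} to them, with a cutoff $0\leq\chi\leq1$ that equals $1$ on $[0,\delta]$ and is supported in $[-2\delta,2\delta]$. This gives
\begin{equation}\label{variation}
\limsup_{n\to\infty}\int_0^\delta|E_k'(y)|\,dy\leq C\delta .
\end{equation}

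Now take instead a nonnegative $\chi\in C_0^\infty(0,\delta)$ with $\int\chi=1$. Apply \eqref{local} to $L$ with $m=k$, and to $\partial_yL$ and $J^{-1}\partial_xL$ with $m=k+1$. We find
\begin{align*}
\lim_{n\to\infty}\int\chi E_k\,dy
&=\frac1{2\pi A}\iint\chi f^2\int_0^{2\pi}(J\cos\theta)^{2k}(1+\sin^2\theta-\cos^2\theta)\,d\theta\,dx\,dy\\
&=\frac{c_k}A\iint\chi f^2J^{2k}\,dx\,dy=\frac{c_k}A\int f^2dx+O(\delta).
\end{align*}
Since $|E_k(0)-\int\chi E_k\,dy|\leq\int_0^\delta|E_k'|\,dy$, it follows from \eqref{variation} that
\[
\limsup_{n\to\infty}\left|E_k(0)-\frac{c_k}A\int f^2dx\right|\leq C\delta .
\]
Letting $\delta\to0$ completes the proof.
\end{proof}

\begin{remark}
For even or odd eigenfunctions, these limits are equivalent to those computed in \cite{JJ} following Christianson, Toth, and Zelditch \cite{CTZ}, whose method goes back to \cite{GL}. A similar energy along a family of curves appears in \cite[\S3]{GRS2}. Here the cutoff and the derivatives are applied to $u$ \emph{before} the energy is formed. Every commutator is then integrated over a strip, where QUE itself controls it, and no error term has to be estimated on the curve.
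\end{remark}

\section{The number of nodal domains of even and odd eigenfunctions}
For $-r<x<r$, let
\[
b_u(x)=\begin{cases}u(x,0)&\text{if $u$ is even,}\\ \lambda^{-1}u_y(x,0)&\text{if $u$ is odd.}\end{cases}
\]
We say that $b_u$ \emph{changes sign} on an interval if it takes both a positive and a negative value there.

\subsection{A bipartite graph and Euler's inequality}
Bounds of the following kind are proved in \cite{GRS1,JZ,GRS2} by studying the nodal set. We draw a graph through the nodal domains instead, and use the edge count familiar from the non-planarity of $K_{3,3}$.

\begin{lemma}\label{graph}
Let $u$ be an even or odd eigenfunction. If $b_u$ changes sign on each of $N\geq1$ disjoint intervals, then $\mathcal N(u)\geq N/4-\mathfrak g$.
\end{lemma}

\begin{proof}
Call the components of $M\setminus(Z_u\cup\Fix(\tau))$ \emph{cells}. They are permuted by $\tau$. Every fixed point has a chart as in \eqref{chart}, so a small neighborhood of any point of $M\setminus Z_u$ meets exactly one $\tau$-orbit of cells. This orbit is a locally constant function of the point, hence is constant on each nodal domain. There are therefore at most $2\mathcal N(u)$ cells.

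In the $j$th interval choose $x_j^\pm$ with $\pm b_u(x_j^\pm)>0$. For either parity, there is $\eta>0$ such that $\pm u(x_j^\pm,y)>0$ for $0<y\leq\eta$ and all $j$. Thus the vertical segments $\{x_j^+\}\times(0,\eta]$ and $\{x_j^-\}\times(0,\eta]$ lie in different cells. Let $d\leq2\mathcal N(u)$ be the number of cells that contain at least one of these $2N$ segments. To the segments we add the following.
\begin{enumerate}
\item For each $j$, the interval $I_j$ of the axis $y=0$ with endpoints $x_j^\pm$.
\item In each of the $d$ cells, a finite tree that joins the upper endpoints of the vertical segments in that cell and meets those segments nowhere else. It exists because a cell is open and connected, and remains so when slit along the segments.
\item A point $o=(0,-\eta')$ and the $N$ straight segments from $o$ to the points $(x_j^+,0)$. The trees are at positive distance from $\Fix(\tau)$, so these segments miss them if $\eta'>0$ is small.
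\end{enumerate}
Contract each $I_j$ and each tree to a vertex. We obtain a connected graph embedded in $M$, with $V=N+d+1$ vertices and $E=3N$ edges, in which each $I_j$ is joined to $o$ and to two different trees. The graph is bipartite and has no multiple edges. Each of its $F$ faces therefore has at least four sides, and $4F\leq2E$. By Euler's inequality,
\[
2-2\mathfrak g\leq V-E+F\leq V-\frac E2=d+1-\frac N2 .
\]
Hence $2\mathcal N(u)\geq d\geq N/2-2\mathfrak g$.
\end{proof}

\subsection{Sign changes on fixed segments}

\begin{lemma}\label{sign}
Under the hypotheses of Theorem \ref{main}, let $\beta\subset(-r,r)$ be a nonempty open interval. Then $b_{u_n}$ changes sign on $\beta$ for all large $n$.
\end{lemma}

\begin{proof}
Choose a nonnegative $f\in C_0^\infty(\beta)$ with $\int f^2dx=A$, so that $E_k(0)\to c_k$ by Theorem \ref{energy}. Let $w=fb_u$ and $m_k=\lambda^{-2k}\int|w^{(k)}|^2dx$.

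If $u$ is even, then $v_y$ vanishes on $y=0$, so $E_k(0)=m_k-m_{k+1}$ and
\[
m_0-10m_1+9m_2=E_0(0)-9E_1(0)=-\frac54+o(1).
\]
If $u$ is odd, then $v$ and $v_x$ vanish on $y=0$, so $E_k(0)=m_k$ and
\[
m_0-10m_1+9m_2=E_0(0)-10E_1(0)+9E_2(0)=-\frac38+o(1).
\]
In both cases the left hand side is negative for large $n$. By Lemma \ref{ineq}, $w$ then takes both signs, and so does $b_u$ on $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Lemma \ref{sign} to $N$ disjoint open subintervals of $(-r,r)$. Lemma \ref{graph} then gives $\liminf_{n\to\infty}\mathcal N(u_n)\geq N/4-\mathfrak g$, and this holds for every $N$.
\end{proof}

\section{Proof of Theorem \ref{arith}}
Let $\Gamma\subset\mathrm{PSL}_2(\mathbb R)$ be a cocompact arithmetic triangle group, and let $\{\phi_n\}$ be real $L^2$-normalized Hecke--Maass eigenforms on $\mathbb X=\Gamma\backslash\mathbb H$ whose eigenvalues tend to $+\infty$. We use the same two arithmetic facts as \cite{JJ}.
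\begin{enumerate}
\item There is a reflection $\sigma$ of $\mathbb H$ that normalizes $\Gamma$ and commutes with the Hecke operators \cite{GRS2}. By multiplicity one \cite{AL,JL}, an eigenform is determined up to a scalar by its eigenvalues, so $\phi_n\circ\sigma=\pm\phi_n$. (If oldforms are admitted, $\sigma$ is as usual counted among the Hecke operators.)
\item By Lindenstrauss's arithmetic QUE theorem \cite{Lin}, the microlocal lifts of the $\phi_n$ converge to the Liouville probability measure on $S^*\mathbb X=\Gamma\backslash\mathrm{PSL}_2(\mathbb R)$.
\end{enumerate}

Since $\mathbb X$ has cone points, we pass to a smooth cover. By Selberg's lemma, $\Gamma$ has a torsion-free subgroup $\Gamma'$ of finite index. Intersecting its conjugates, we may assume that $\Gamma'$ is normal in $\langle\Gamma,\sigma\rangle$. Then $M=\Gamma'\backslash\mathbb H$ is a smooth closed surface, and $\mathbb X=G\backslash M$ for the finite group $G=\Gamma/\Gamma'$. The reflection $\sigma$ induces an orientation-reversing isometric involution $\tau$ of $M$ with $\Fix(\tau)\neq\emptyset$.

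Let $u_n$ be the normalized lift of $\phi_n$ to $M$. By (1) it is even or odd. Its microlocal lift is $G$-invariant and projects to that of $\phi_n$, so $\{u_n\}$ satisfies QUE by (2) and Remark \ref{defs}. Finally, $G$ acts transitively on the nodal domains of $u_n$ lying over a given nodal domain of $\phi_n$. Theorem \ref{main} therefore gives
\[
\mathcal N(\phi_n)\geq\frac{\mathcal N(u_n)}{|G|}\longrightarrow+\infty ,
\]
which proves Theorem \ref{arith}. \qed

\end{document}
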